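\documentclass{article}

\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the minimal time of null-controllability of the singular Grushin equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Vanlaere recently determined the minimal time of null-controllability of the multi-dimensional Grushin equation with an inverse-square potential. He used the moments method for the critical degeneracy and the transmutation method for weak degeneracies. We prove both results, under the same hypotheses, by one short argument. A radial solution of energy at most $\lambda$ is a sum of at most $2\sqrt{\lambda}$ exponentials in time. On the span of these exponentials the time derivative has norm $O(\lambda^{3/2})$, so the heat equation becomes an ordinary differential equation in the radius. Gronwall's lemma then gives a low-energy observability estimate with the sharp exponential dependence on the Fourier frequency. The classical spectral inequality and one Lebeau-Robbiano iteration finish the proof.
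\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short way of finding the minimal time of null-controllability of
\begin{align*}
    \partial_t f - \Delta_x f - |x|^{2\gamma}\Delta_y f + \frac{\nu^2-\mathsf{H}}{|x|^2} f = \mathbf{1}_\omega u \quad \text{in } (0,T)\times B(0,1)\times\Omega_y, \qquad 0<\gamma\leq 1.
\end{align*}

For $\gamma=1$ and $\nu>0$, controllability from vertical strips in large time goes back to \cite{CG,AT}, and the exact threshold was found in \cite{V1} for strips over an annulus. Vanlaere \cite{V2} then treated all strips, the critical Hardy case $\nu=0$, and the range $\gamma<1$. His proof for $\gamma=1$ uses Kummer functions, a uniform spectral gap, lower bounds for eigenfunctions and biorthogonal families. His proof for $\gamma<1$ is a separate one, based on the observability of singular wave equations and on transmutation.

We reprove the two main theorems of \cite{V2} without any of these tools, by
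\begin{enumerate}[label=(\alph*)]
    \item deriving both from one radial estimate, valid for all $\gamma\in(0,1]$, all $\nu\geq0$ and all Fourier frequencies, including zero;
    \item reading all the spectral information we need directly from the quadratic form;
    \item replacing the construction of controls by a recursion on the logarithm of the norm of the solution.
\end{enumerate}
Apart from textbook facts, we quote only the duality between controllability and observability, and the spectral inequality for the Laplacian of a compact manifold. Both are also used in \cite{V2}. We do not recover the auxiliary results of that paper, such as the spectral gap or the small-time costs of control from annuli.

\subsection{Setting and main results}

The setting is that of \cite{V2}. Let $B(0,1)$ be the unit ball of $\mathbb{R}^{d_x}$, $d_x\geq3$. Let $\Omega_y$ be the interior of a compact connected Riemannian manifold of positive dimension, whose boundary may be empty, and put $\Omega=B(0,1)\times\Omega_y$. We write $\mathsf{H}=(d_x-2)^2/4$ for the Hardy constant. Given $\gamma\in(0,1]$, $\nu\geq0$ and a nonempty open set $\omega\subset\Omega$, the control system is
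\begin{align}\label{sys}\tag{$\mathrm{H}$}
\left\{\begin{array}{rcll}
    \partial_t f - \Delta_x f - |x|^{2\gamma}\Delta_y f + \dfrac{\nu^2-\mathsf{H}}{|x|^2} f &=& \mathbf{1}_\omega u & \text{in } (0,T)\times\Omega,\\[6pt]
    f &=& 0 & \text{on } (0,T)\times\partial\Omega,\\[2pt]
    f(0) &=& f_0 & \text{in } \Omega.
\end{array}\right.
\end{align}
The spatial operator is nonnegative on $C_c^\infty(\Omega)$ by Hardy's inequality, and we take its Friedrichs extension.

\begin{definition}[Null-controllability]
System \eqref{sys} is null-controllable from $\omega$ in time $T>0$ when each $f_0\in L^2(\Omega)$ can be driven to $f(T)=0$ by some $u\in L^2((0,T)\times\Omega)$. The infimum of such times is denoted by $T(\omega)$.
\end{definition}

The next two statements are \cite[Theorems 1.2 and 1.3]{V2}.

\begin{theorem}\label{thm:critical}
If $\gamma=1$, then for every $\nu\geq0$ and every nonempty open set $\omega_x\subset B(0,1)$,
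\begin{align*}
    T(\omega_x\times\Omega_y)=\frac{\dist(\omega_x,0)^2}{4(1+\nu)}.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:weak}
If $\gamma\in(0,1)$, then $T(\omega)=0$ for every $\nu\geq0$ and every nonempty open set $\omega\subset\Omega$.
\end{theorem}

\begin{remark}
The proofs also cover $d_x=1$, with $\Omega=(0,1)\times\Omega_y$ and $\mathsf{H}=1/4$. One simply omits the spherical harmonics.
\end{remark}

\subsection{State of the art}

For the singular equation, the results closest to ours are \cite{CG,AT,V1,V2}, described above. To our knowledge, \cite{V2} contains the only earlier proofs of Theorems \ref{thm:critical} and \ref{thm:weak}. The inverse-square potential without degeneracy is studied in \cite{VZ,E}.

For the non-singular equation, the role of the exponent $\gamma=1$ was discovered by Beauchard, Cannarsa and Guglielmi \cite{BCG}. Minimal times were then computed by transmutation \cite{BMM}, by Carleman estimates \cite{BDE} and by moments \cite{ABM}. Dard\'e and Trabut \cite{DT} proved the case $\nu^2=\mathsf{H}$ of Theorem \ref{thm:critical} by combining two Carleman estimates with a Lebeau-Robbiano argument. The whole space is treated in \cite{HWY}, and almost-Riemannian surfaces in \cite{BHT}.

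Several of our steps come from earlier work. The Fourier reduction, and the balance between an observability cost and the dissipation, are from \cite{BCG}. Spherical harmonics are used as in \cite{VZ}, and we pass from an annulus to a sector as in \cite{DT,V2}. Gronwall's lemma in the space variable is applied to single eigenfunctions in \cite{LL,V2} and to waves in \cite{BMM,V2}. Lemma \ref{lem:markov} is the $L^2$ form of Newman's inequality \cite{N}, due to Borwein, Erd\'elyi and Zhang \cite{BEZ}. Lemma \ref{lem:LR} is a variant of the Lebeau-Robbiano method \cite{LR} in Miller's direct form \cite{M}. Its frequency cutoff depends on the solution, as in \cite{AEWZ}, and its arbitrarily small loss in the exponent already appears in \cite{DT,V2}. The lower bound is the usual Gaussian test, see \cite{BCG,BC}.

The step that we have not seen elsewhere is the use of Newman's inequality to apply Gronwall's lemma to a whole low-energy solution of the heat equation. This removes the need to separate the eigenvalues or to pass through waves.

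\subsection{Structure of the paper}

\begin{itemize}
    \item Section \ref{sec:strategy} separates the variables and states the radial estimate (Theorem \ref{thm:radial}) and the iteration lemma (Lemma \ref{lem:LR}).
    \item Section \ref{sec:spectral} collects three consequences of the formula for the quadratic form.
    \item Section \ref{sec:radial} proves the radial estimate.
    \item Section \ref{sec:critical} proves Theorem \ref{thm:critical} and the iteration lemma.
    \item Section \ref{sec:weak} proves Theorem \ref{thm:weak}.
\end{itemize}

\section{Proof strategy}\label{sec:strategy}

Functions are real-valued, and $\|\cdot\|$ is the norm of the ambient Hilbert space. If $A\geq0$ is self-adjoint, $E_\lambda(A)$ is the range of the spectral projector $\mathbf{1}_{[0,\lambda]}(A)$. Constants $C$ may change from line to line. They never depend on the parameters $\xi,\mu,\lambda$ below, nor on the function being estimated.

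\subsection{Operators of interest}

Let $\G$ be the spatial operator in \eqref{sys}. By duality \cite[Theorem 2.44]{C}, null-controllability from $\omega$ in time $T$ is equivalent to the existence of $C$ such that
\begin{align}\label{eq:obs}
    \|e^{-T\G}f\|^2\leq C\int_0^T\|e^{-t\G}f\|_{L^2(\omega)}^2\,dt\qquad\text{for all } f\in L^2(\Omega).
\end{align}
For $\xi,\mu\geq0$ we also consider the Friedrichs extensions, from $C_c^\infty$, of
\begin{align*}
    \G_\xi&=-\Delta_x+\xi^2|x|^{2\gamma}+\frac{\nu^2-\mathsf{H}}{|x|^2} &&\text{in } L^2(B(0,1)),\\
    G_{\xi,\mu}&=-\partial_r^2+V(r),\qquad V(r)=\xi^2r^{2\gamma}+\frac{\mu^2-1/4}{r^2}, &&\text{in } L^2(0,1).
\end{align*}
For $f=\sqrt{r}\,g\in C_c^\infty(0,1)$, an integration by parts shows that the quadratic form of $G_{\xi,\mu}$ is
\begin{align}\label{eq:form}
    Q_{\xi,\mu}(f)=\int_0^1\left(g'^2+\Big(\xi^2r^{2\gamma}+\frac{\mu^2}{r^2}\Big)g^2\right)r\,dr.
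\end{align}

\subsection{Fourier and spherical harmonic decompositions}

Let $(\phi_n)_{n\geq1}$ be an orthonormal eigenbasis of $-\Delta_y$, with Dirichlet conditions if $\partial\Omega_y\neq\emptyset$, and with eigenvalues $\xi_n^2$, where $0\leq\xi_n\to\infty$. Let $(Y_j)_{j\geq0}$ be an orthonormal eigenbasis of $-\Delta_{\mathbb{S}^{d_x-1}}$, with eigenvalues $0=\kappa_0\leq\kappa_1\leq\cdots$. The expansions
\begin{align*}
    f(x,y)=\sum_n f_n(x)\phi_n(y),\qquad f_n(r\theta)=r^{-(d_x-1)/2}\sum_j f_{n,j}(r)Y_j(\theta)
\end{align*}
give unitary equivalences
\begin{align}\label{eq:sum}
    \G\simeq\bigoplus_n\G_{\xi_n},\qquad \G_\xi\simeq\bigoplus_j G_{\xi,\mu_j},\qquad \mu_j=\sqrt{\nu^2+\kappa_j}\geq\nu.
\end{align}

Let us check that the Friedrichs extensions match. Since $d_x\geq3$, the test functions vanishing near $\{x=0\}$ are dense in $H_0^1(\Omega)$, so by Hardy's inequality they are a form core for $\G$. On them, the form of $\G$ equals $\sum_{n,j}Q_{\xi_n,\mu_j}(f_{n,j})$, because $(d_x-1)(d_x-3)/4=\mathsf{H}-1/4$. Conversely, the finite sums with $f_{n,j}\in C_c^\infty(0,1)$ are a form core for the direct sum, and they lie in $H_0^1(\Omega)$. The two closed forms therefore coincide. The same argument applies to $\G_\xi$.

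To localize in $\theta$ and in $y$ we use the following classical result.

\begin{theorem}[Spectral inequality, \cite{JL,LZ}]\label{thm:JL}
Let $U$ be a nonempty open subset of a compact connected smooth Riemannian manifold, possibly with boundary. There is $C>0$ such that
\begin{align*}
    \|h\|^2\leq e^{CL}\|h\|_{L^2(U)}^2
\end{align*}
whenever $L\geq1$ and $h$ is a linear combination of (Dirichlet) eigenfunctions of $-\Delta$ with eigenvalues at most $L^2$.
\end{theorem}

\subsection{Low-energy observability}

The main work is the following estimate, proved in Section \ref{sec:radial}.

\begin{theorem}\label{thm:radial}
Let $\gamma\in(0,1]$ and $0<a<b\leq1$. There is $C>0$ such that, for all $\xi,\mu\geq0$, $\lambda\geq1$ and $f\in E_\lambda(G_{\xi,\mu})$,
\begin{align}\label{eq:radial}
    \|f\|^2\leq\exp\left(\frac{2\xi b^{1+\gamma}}{1+\gamma}+C\lambda^{4/5}\right)\int_0^\infty e^{-2\lambda t}\|e^{-tG_{\xi,\mu}}f\|_{L^2(a,b)}^2\,dt.
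\end{align}
\end{theorem}

The first term in the exponential determines the minimal time. For the second, all that matters is that $4/5<1$.

\begin{corollary}\label{cor:ball}
Let $\gamma\in(0,1]$, let $\omega_x\subset B(0,1)$ be nonempty and open, and let $R>\dist(\omega_x,0)$. There is $C>0$ such that, for all $\xi\geq0$, $\lambda\geq1$ and $f\in E_\lambda(\G_\xi)$,
\begin{align}\label{eq:ball}
    \|f\|^2\leq\exp\left(\frac{2\xi R^{1+\gamma}}{1+\gamma}+C\lambda^{4/5}\right)\int_0^\infty e^{-2\lambda t}\|e^{-t\G_\xi}f\|_{L^2(\omega_x)}^2\,dt.
\end{align}
\end{corollary}

\begin{proof}
The set $\omega_x$ contains a sector $\{r\theta: a<r<b,\ \theta\in\Gamma\}$ with $0<a<b\leq\min(R,1)$ and $\Gamma\subset\mathbb{S}^{d_x-1}$ nonempty and open. By \eqref{eq:sum}, the $j$-th spherical component of $f$ lies in $E_\lambda(G_{\xi,\mu_j})$. Summing \eqref{eq:radial} over $j$ gives \eqref{eq:ball} with the annulus $\{a<|x|<b\}$ in place of $\omega_x$.

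By \eqref{eq:form} we have $G_{\xi,\mu_j}\geq\mu_j^2\geq\kappa_j$, so only the $Y_j$ with $\kappa_j\leq\lambda$ occur in $e^{-t\G_\xi}f$. For each $t$ and $r$, apply Theorem \ref{thm:JL} on the sphere, with $U=\Gamma$ and $L=\sqrt\lambda$. This replaces the annulus by the sector, at the price of a factor $e^{C\sqrt\lambda}$.
\end{proof}

\subsection{From low energies to all energies}

The next lemma, proved in Section \ref{sec:LR}, removes both the energy cutoff and the infinite time interval.

\begin{lemma}\label{lem:LR}
Let $A\geq0$ be self-adjoint on a Hilbert space, and let $P$ be an operator of norm at most $1$. Let $M\geq0$, $c>0$ and $\sigma\in(0,1)$. Assume that
\begin{align}\label{eq:LRhyp}
    \|f\|^2\leq e^{M+c\lambda^\sigma}\int_0^\infty e^{-2\lambda s}\|Pe^{-sA}f\|^2\,ds\qquad\text{for all }\lambda\geq1,\ f\in E_\lambda(A).
\end{align}
Then for all $T,\epsilon>0$ there is $C$, depending only on $c,\sigma,T,\epsilon$, such that for every $f$,
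\begin{align*}
    \|e^{-TA}f\|^2\leq Ce^{(1+\epsilon)M}\int_0^T\|Pe^{-tA}f\|^2\,dt.
\end{align*}
\end{lemma}

\section{Uniform spectral estimates}\label{sec:spectral}

\begin{proposition}\label{prop:spectral}
Let $\gamma\in(0,1]$, $\xi,\mu\geq0$ and $\lambda\geq1$, and write $E_\lambda=E_\lambda(G_{\xi,\mu})$.
\begin{enumerate}[label=(\roman*)]
    \item We have $G_{\xi,\mu}\geq\mu^2$. If $\gamma=1$, we also have $G_{\xi,\mu}\geq2\xi(1+\mu)$.
    \item We have $\dim E_\lambda\leq2\sqrt\lambda$.
    \item Every $f\in E_\lambda$ satisfies $\|f\|^2\leq2\|f\|_{L^2(J)}^2$, where
    \begin{align*}
        J=\left\{r\in(0,1):\ r\geq\frac{1}{8\sqrt\lambda},\quad \xi r^\gamma\leq2\sqrt\lambda\right\}.
    \end{align*}
    In particular, $E_\lambda\neq\{0\}$ implies $\xi\leq16\lambda^{(1+\gamma)/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Q=Q_{\xi,\mu}$, and first let $f=\sqrt r\,g\in C_c^\infty(0,1)$. The first bound in (i) is clear from \eqref{eq:form}. The second follows from the identity, valid for $\gamma=1$,
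\begin{align*}
    Q(f)-2\xi(1+\mu)\|f\|^2=\int_0^1\Big(g'+\Big(\xi r-\frac{\mu}{r}\Big)g\Big)^2r\,dr.
\end{align*}
Next, as in Strauss's radial lemma \cite{S},
\begin{align*}
    f(r)^2=-2r\int_r^1gg'\,d\rho\leq2\int_0^1|gg'|\,\rho\,d\rho\leq2\|f\|\,Q(f)^{1/2}.
\end{align*}
This bound and the bound $\|\xi r^\gamma f\|^2\leq Q(f)$ extend to the form domain by density. Hence every $f\in E_\lambda$ is continuous and satisfies
\begin{align}\label{eq:sup}
    \|f\|_{L^\infty}^2\leq2\sqrt\lambda\,\|f\|^2,\qquad\|\xi r^\gamma f\|^2\leq\lambda\|f\|^2.
\end{align}

Let $e_1,\dots,e_N\in E_\lambda$ be orthonormal and fix $r$. The function $f=\sum_ke_k(r)e_k$ has $f(r)=\|f\|^2=\sum_ke_k(r)^2$, so \eqref{eq:sup} gives $\sum_ke_k(r)^2\leq2\sqrt\lambda$. Integrating over $r\in(0,1)$ proves (ii).

By \eqref{eq:sup} again, each of the sets $\{r<1/(8\sqrt\lambda)\}$ and $\{\xi r^\gamma>2\sqrt\lambda\}$ carries at most a quarter of $\|f\|^2$. This proves the inequality in (iii). If $E_\lambda\neq\{0\}$, then $J$ is nonempty, and so $\xi\leq2\sqrt\lambda\,(8\sqrt\lambda)^\gamma\leq16\lambda^{(1+\gamma)/2}$.
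\end{proof}

\section{Radial observability at low energy: proof of Theorem \ref{thm:radial}}\label{sec:radial}

We need one fact about exponential sums. Its proof is in Section \ref{sec:markov}.

\begin{lemma}\label{lem:markov}
Let $\alpha_1,\dots,\alpha_N>0$ be distinct, and let $X$ be the span of the functions $t\mapsto e^{-\alpha_kt}$, with the norm of $L^2(0,\infty)$. Then
\begin{align*}
    \|\partial_tp\|_X\leq\sqrt2\,(\alpha_1+\dots+\alpha_N)\,\|p\|_X\qquad\text{for all }p\in X.
\end{align*}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:radial}}

\begin{proof}
Write $G=G_{\xi,\mu}$ and assume $f\neq0$. By Proposition \ref{prop:spectral}, we have $\mu^2\leq\lambda$ and $f=\varphi_1+\dots+\varphi_N$ with $N\leq2\sqrt\lambda$, where the $\varphi_k$ are eigenfunctions of $G$ with distinct eigenvalues $\lambda_k\in[0,\lambda]$. They are smooth on $(0,1)$ and solve $\varphi_k''=(V-\lambda_k)\varphi_k$. Primes denote derivatives in $r$.

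\medskip
\textit{First step: an ordinary differential equation in $r$.} Let $X$ be the space of Lemma \ref{lem:markov} for the exponents $\alpha_k=\lambda+\lambda_k\in[\lambda,2\lambda]$. On $X$, the operator $\partial_t$ has norm at most $\sqrt2\cdot2\sqrt\lambda\cdot2\lambda\leq6\lambda^{3/2}$. Define $Z:(0,1)\to X$ by
\begin{align*}
    Z(r)(t)=e^{-\lambda t}(e^{-tG}f)(r)=\sum_{k=1}^N\varphi_k(r)e^{-\alpha_kt}.
\end{align*}
The integral in \eqref{eq:radial} is $\int_a^b\|Z\|_X^2\,dr$, and $Z$ solves
\begin{align*}
    Z''=(V+\lambda+\partial_t)Z.
\end{align*}
Since $|\mu^2-1/4|\leq\lambda$, we have $|V|+\lambda+6\lambda^{3/2}\leq\xi^2r^{2\gamma}+8\lambda^{3/2}r^{-2}$. Therefore
\begin{align}\label{eq:ode}
    \|Z''\|_X\leq q^2\|Z\|_X,\qquad\text{where}\quad q(r)=\xi r^\gamma+\frac{3\lambda^{3/4}}{r}.
\end{align}

\medskip
\textit{Second step: Gronwall's lemma.} Put $\E=\|Z\|_X^2+q^{-2}\|Z'\|_X^2$. By \eqref{eq:ode} and $|q'|\leq q/r$,
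\begin{align*}
    |\E'|\leq4\|Z\|_X\|Z'\|_X+\frac{2}{r}\,q^{-2}\|Z'\|_X^2\leq2\Big(q+\frac1r\Big)\E\leq\Big(2\xi r^\gamma+\frac{8\lambda^{3/4}}{r}\Big)\E.
\end{align*}
Thus, for all $r,s\in(0,1)$,
\begin{align*}
    \E(r)\leq\exp\left(2\left|\int_s^r\xi\rho^\gamma\,d\rho\right|+8\lambda^{3/4}\left|\ln\frac rs\right|\right)\E(s).
\end{align*}
Take $s\in(a,b)$, and $r$ in the set $J$ of Proposition \ref{prop:spectral}. If $r\leq s$, the integral has modulus at most $\xi b^{1+\gamma}/(1+\gamma)$. If $r>s$, it is at most $\xi r^\gamma\leq2\sqrt\lambda$. In both cases $|\ln(r/s)|\leq\ln(8\sqrt\lambda/a)$. Hence
\begin{align}\label{eq:propagation}
    \|Z(r)\|_X^2\leq K\,\E(s)\quad\text{for }r\in J,\ s\in(a,b),\qquad K=\exp\left(\frac{2\xi b^{1+\gamma}}{1+\gamma}+C\lambda^{4/5}\right).
\end{align}

\medskip
\textit{Third step: integration in $r$ and $s$.} For each $t\geq0$, the function $e^{-tG}f$ lies in $E_\lambda(G)$ and has norm at least $e^{-\lambda t}\|f\|$. Proposition \ref{prop:spectral}(iii) gives
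\begin{align}\label{eq:mass}
    \int_J\|Z\|_X^2\,dr=\int_0^\infty e^{-2\lambda t}\|e^{-tG}f\|_{L^2(J)}^2\,dt\geq\frac{\|f\|^2}{8\lambda}.
\end{align}
Fix a nonnegative $\chi\in C_c^\infty(a,b)$ with integral $1$. By \eqref{eq:ode}, $\frac12(\|Z\|_X^2)''\geq\|Z'\|_X^2-q^2\|Z\|_X^2$, and so
\begin{align*}
    \int_a^b\chi\|Z'\|_X^2\,ds\leq\int_a^b\Big(\frac{\chi''}{2}+\chi q^2\Big)\|Z\|_X^2\,ds.
\end{align*}
On $(a,b)$ we have $a\,q(1)\leq q\leq q(1)/a$, and $q(1)\geq1$. Dividing by $q(1)^2$, we obtain
\begin{align}\label{eq:cacc}
    \int_a^b\chi\,\E\,ds\leq C\int_a^b\|Z\|_X^2\,ds.
\end{align}
Multiply \eqref{eq:propagation} by $\chi(s)$ and integrate over $(r,s)\in J\times(a,b)$. With \eqref{eq:mass} and \eqref{eq:cacc}, this yields $\|f\|^2\leq C\lambda K\int_a^b\|Z\|_X^2\,ds$. Absorbing the factor $C\lambda$ into the exponential gives \eqref{eq:radial}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:markov}}\label{sec:markov}

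\begin{proof}
The operator $D=-\partial_t$ maps $X$ to itself and has eigenvalues $\alpha_1,\dots,\alpha_N$. Let $D^*$ be its adjoint in $X$. The symmetric operator $S=D+D^*$ is nonnegative, since $\langle Sp,p\rangle_X=p(0)^2$. As $\tr(D^2)=\sum_k\alpha_k^2\geq0$, we get
\[
    2\|D\|^2\leq2\tr(D^*D)+2\tr(D^2)=\tr(S^2)\leq(\tr S)^2=4\Big(\sum_k\alpha_k\Big)^2.\qedhere
\]
\end{proof}

\section{The critically degenerate case: proof of Theorem \ref{thm:critical}}\label{sec:critical}

\subsection{Proof of the upper bound}

\begin{proof}
Let $\gamma=1$ and $T>\dist(\omega_x,0)^2/(4(1+\nu))$. Choose $R>\dist(\omega_x,0)$, $\epsilon>0$ and $\tau\in(0,T)$ such that
\begin{align*}
    (1+\epsilon)R^2\leq4(1+\nu)(T-\tau).
\end{align*}
By Corollary \ref{cor:ball}, Lemma \ref{lem:LR} applies to $A=\G_\xi$ and $P=\mathbf{1}_{\omega_x}$, with $M=\xi R^2$, $\sigma=4/5$ and $c$ independent of $\xi$. We use it on $(0,\tau)$. On $(\tau,T)$ we use the bound $\G_\xi\geq2\xi(1+\nu)$, which follows from \eqref{eq:sum} and Proposition \ref{prop:spectral}(i). For all $\xi\geq0$ and $f\in L^2(B(0,1))$, this gives
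\begin{align*}
    \|e^{-T\G_\xi}f\|^2&\leq Ce^{-4\xi(1+\nu)(T-\tau)}e^{(1+\epsilon)\xi R^2}\int_0^\tau\|e^{-t\G_\xi}f\|_{L^2(\omega_x)}^2\,dt\\
    &\leq C\int_0^T\|e^{-t\G_\xi}f\|_{L^2(\omega_x)}^2\,dt.
\end{align*}
Summing over the Fourier components $\xi=\xi_n$ proves \eqref{eq:obs} for $\omega=\omega_x\times\Omega_y$.
\end{proof}

\subsection{The Lebeau-Robbiano iteration: proof of Lemma \ref{lem:LR}}\label{sec:LR}

\begin{proof}
Put $z(t)=e^{-tA}f$ and $m(t)=\ln\max(1,\|z(t)\|^2)$. By homogeneity, it is enough to show that $\int_0^T\|Pz\|^2\,dt\leq1$ implies $m(T)\leq(1+\epsilon)M+C$.

Fix $t\in(0,T/3]$ and choose
\begin{align*}
    \lambda=1+\frac{m(t)}{2t},\qquad\text{so that}\qquad e^{-\lambda t}\|z(t)\|\leq1.
\end{align*}
Write $z=z_0+z_1$, where $z_0$ is the orthogonal projection of $z$ onto $E_\lambda(A)$. For $s\geq0$ we have $\|z_1(2t+s)\|\leq e^{-\lambda t}\|z(t)\|\leq1$. Splitting the next integral at $s=t$, and using $3t\leq T$, we also have
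\begin{align*}
    \int_0^\infty e^{-2\lambda s}\|Pz(2t+s)\|^2\,ds\leq1+\frac{e^{-2\lambda t}\|z(t)\|^2}{2\lambda}\leq\frac32.
\end{align*}
Since $\|Pz_0\|^2\leq2\|Pz\|^2+2\|z_1\|^2$, the same integral with $z_0$ in place of $z$ is at most $4$. Applying \eqref{eq:LRhyp} to $z_0(2t)$ gives
\begin{align*}
    \|z(3t)\|^2\leq\|z_0(2t)\|^2+\|z_1(2t)\|^2\leq5e^{M+c\lambda^\sigma}.
\end{align*}

Let $\beta=\sigma/(1-\sigma)$, and fix $\eta\in(0,3^{-\beta})$ with $1/(1-\eta)\leq1+\epsilon$. Taking logarithms and using Young's inequality, we find
\begin{align*}
    m(3t)\leq M+\ln5+c+c\Big(\frac{m(t)}{2t}\Big)^\sigma\leq M+C_1(1+t^{-\beta})+\eta\,m(t),
\end{align*}
where $C_1$ depends only on $c,\sigma,\eta$. Apply this with $t=T/3,\,T/3^2,\dots,T/3^n$. Since $m$ is nonincreasing,
\begin{align*}
    m(T)\leq\sum_{k=0}^{n-1}\eta^k\left(M+C_1+C_13^{(k+1)\beta}T^{-\beta}\right)+\eta^nm(0).
\end{align*}
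As $\eta3^\beta<1$, letting $n\to\infty$ yields $m(T)\leq M/(1-\eta)+C\leq(1+\epsilon)M+C$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}
Let $\gamma=1$ and $a=\dist(\omega_x,0)<1$. We may assume $a>0$. Suppose that \eqref{eq:obs} holds in time $T$ for $\omega=\omega_x\times\Omega_y$. Take $\xi=\xi_n\geq1$ and put $G=G_{\xi,\nu}$. Testing \eqref{eq:obs} on $r^{-(d_x-1)/2}h(r)Y_0\,\phi_n(y)$ gives
\begin{align}\label{eq:test}
    \|e^{-TG}h\|\leq C\sup_{0\leq t\leq T}\|e^{-tG}h\|_{L^2(a,1)}\qquad\text{for all }h\in L^2(0,1).
\end{align}

The function $\psi(r)=r^{\nu+1/2}e^{-\xi r^2/2}$ solves $-\psi''+V\psi=\Lambda\psi$ with $\Lambda=2\xi(1+\nu)$. Fix a smooth $\chi:[0,1]\to[0,1]$ equal to $1$ on $[0,a]$ and to $0$ near $1$, and set $h=\chi\psi$. Then
\begin{align*}
    -h''+Vh=\Lambda h+F,\qquad F=-2\chi'\psi'-\chi''\psi,\qquad\|F\|\leq C\xi e^{-\xi a^2/2}.
\end{align*}

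We check that $h\in D(G)$, also when $\nu=0$. The function $g=r^{-1/2}h$ is bounded, and the integral in \eqref{eq:form} is finite for it. Let $\zeta_k(r)=\zeta(k^{-1}\ln r)$, where $\zeta$ is smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Since $\int_0^1\zeta_k'^2\,r\,dr=O(1/k)$, the functions $\zeta_kh\in C_c^\infty(0,1)$ form a Cauchy sequence for the form norm, and they tend to $h$ in $L^2$. So $h$ is in the form domain. As $\Lambda h+F\in L^2(0,1)$, it is in $D(G)$.

Duhamel's formula now gives, for every $t\geq0$,
\begin{align*}
    \|e^{-tG}h-e^{-\Lambda t}h\|=\left\|\int_0^te^{-\Lambda s}e^{-(t-s)G}F\,ds\right\|\leq\frac{\|F\|}{\Lambda}\leq Ce^{-\xi a^2/2}.
\end{align*}
Moreover $\|h\|_{L^2(a,1)}\leq e^{-\xi a^2/2}$, whereas $\|h\|^2\geq\xi^{-1-\nu}\int_0^as^{2\nu+1}e^{-s^2}ds$. Inserting these bounds in \eqref{eq:test}, we obtain
\begin{align*}
    e^{-2\xi(1+\nu)T}\leq C\xi^{(1+\nu)/2}e^{-\xi a^2/2}.
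\end{align*}
Letting $\xi=\xi_n\to\infty$ forces $T\geq a^2/(4(1+\nu))$.
\end{proof}

\section{The weakly degenerate case: proof of Theorem \ref{thm:weak}}\label{sec:weak}

\begin{proof}
Let $\gamma\in(0,1)$, and choose nonempty open sets with $\omega_x\times\omega_y\subset\omega$. Let $\lambda\geq1$ and $f\in E_\lambda(\G)$. By \eqref{eq:sum} and Proposition \ref{prop:spectral}(iii), the component $f_n$ lies in $E_\lambda(\G_{\xi_n})$ and vanishes unless $\xi_n\leq L:=16\lambda^{(1+\gamma)/2}$. Summing \eqref{eq:ball} over $n$, with $R=1$, gives
\begin{align*}
    \|f\|^2\leq e^{2L+C\lambda^{4/5}}\int_0^\infty e^{-2\lambda t}\|e^{-t\G}f\|_{L^2(\omega_x\times\Omega_y)}^2\,dt.
\end{align*}
For each $t$ and $x$, Theorem \ref{thm:JL} on $\Omega_y$ replaces $\Omega_y$ by $\omega_y$, at the price of a factor $e^{CL}$. Thus \eqref{eq:LRhyp} holds with
\begin{align*}
    A=\G,\qquad P=\mathbf{1}_\omega,\qquad M=0,\qquad\sigma=\max\Big(\frac45,\frac{1+\gamma}{2}\Big)<1.
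\end{align*}
Lemma \ref{lem:LR} gives \eqref{eq:obs} for every $T>0$.
\end{proof}

\subsection*{Tool and computational resource disclosure}

This paper was written by an AI system. No step relies on a numerical or computer-assisted calculation.

\end{document}
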